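\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{propo}{Proposition}[section]
\newtheorem{thm}[propo]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\edges}{\mathsf{e}}
\newcommand{\verts}{\mathsf{v}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\vep}{\varepsilon}

\title[A short proof of the constrained upper tail]{A short proof of the upper tail for homomorphism counts in constrained sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

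\begin{document}

\begin{abstract}
Bhattacharya and Dembo found the sharp decay rate of the probability that the homomorphism count of a fixed graph $H$, in a sparse random regular graph or a sparse uniform random graph, is at least $1+\delta$ times its typical value. We give a short proof of their theorem, in a wider range of densities, which quotes only the inequalities of Finner and Janson. Planted edges whose ends have a small product of degrees hardly affect the count. The other planted edges lie in a small set determined by the degree sequence, so a union bound gives the sharp constant. The same estimates solve the variational problem for weighted regular graphs.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $H=(V,E)$ with $\verts(H)$ vertices and $\edges(H)$ edges, a symmetric non-negative $n\times n$ matrix $X$ and a density $p=p(n)$, set
\[
\Hom(H,X):=\sum_{\phi:V\to[n]}\ \prod_{uv\in E}X(\phi(u),\phi(v)),
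\qquad
\hom(H,X):=\frac{\Hom(H,X)}{n^{\verts(H)}p^{\edges(H)}} .
\]
A graph on $[n]$ is identified with its adjacency matrix and with its edge set. We consider three laws for a random graph $G_n$ on $[n]$. Under the Erd\H{o}s--R\'enyi law $\bP_p$, edges appear independently with probability $p$. The law $\bP^d$ is uniform on $d$-regular graphs, where $nd$ is even and $p:=d/n$. The law $\bP^{(m)}$ is uniform on graphs with $m$ edges, where $p:=m/\binom n2$. For fixed $\delta>0$, the problem is to estimate
\begin{equation}\label{eq:UT}
\begin{aligned}
\UT^d(H,n,\delta)&:=-\log\bP^d\big(\hom(H,G_n)\ge1+\delta\big),\\
\UT^{(m)}(H,n,\delta)&:=-\log\bP^{(m)}\big(\hom(H,G_n)\ge1+\delta\big).
\end{aligned}
\end{equation}

Throughout, $H$ is connected with maximal degree $\Delta=\Delta(H)\ge2$, and
\begin{equation}\label{eq:range}
n^{-1/\Delta}\ll p\ll1 .
\end{equation}
Write $M:=n^2p^\Delta$, $L:=\log(1/p)$ and $a_{n,p}:=ML$. Let $H^\star$ be the subgraph of $H$ induced by the vertices of degree $\Delta$. Let $\sfP_{H^\star}(x):=\sum_I x^{|I|}$, summed over the independent sets $I$ of $H^\star$, and let $\theta(H,\delta)>0$ solve $\sfP_{H^\star}(\theta)=1+\delta$. The relevant constants are
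\begin{align*}
c(H,\delta)&:=\begin{cases}
\min\{\theta(H,\delta),\frac12\delta^{2/\verts(H)}\},& H\text{ regular},\\
\theta(H,\delta),& H\text{ irregular},
\end{cases}\\
c^d(H,\delta)&:=\begin{cases}
\frac12\big(\lfloor\delta\rfloor+\{\delta\}^{2/\verts(H)}\big),& H\text{ a cycle},\\
\frac12\delta^{2/\verts(H)},& H\text{ regular},\ \Delta\ge3,\\
\infty,& H\text{ irregular},
\end{cases}
\end{align*}
where $\{\delta\}=\delta-\lfloor\delta\rfloor$.

Under $\bP_p$, the upper tail was reduced to an entropic variational problem by Chatterjee and Varadhan \cite{CV} for fixed $p$, and by Chatterjee and Dembo \cite{ChD} for slow polynomial decay of $p$. The range was later widened in \cite{Eldan,Augeri,CoD,CDP}. For $p\to0$ this problem has value $(c(H,\delta)+o(1))a_{n,p}$, as shown by Lubetzky and Zhao \cite{LZ} for cliques and by Bhattacharya, Ganguly, Lubetzky and Zhao \cite{BGLZ} in general. A second method, due to Harel, Mousset and Samotij \cite{HMS}, treats injective copies by extracting certain subgraphs called cores and then counting them. It covers \eqref{eq:range}, and often much smaller $p$; see \cite{HMS,BB} for regular $H$ and \cite{BK1,CHMS} for irregular $H$.

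The main theorem of S.~Bhattacharya and Dembo \cite[Theorem~1.5]{BD} states that, in a part of the range \eqref{eq:range}, the quantities in \eqref{eq:UT} divided by $a_{n,p}$ tend to $c^d(H,\delta)$ and $c(H,\delta)$. Their proof uses the covering arguments of Cook and Dembo \cite{CoD}, the graphon analysis of \cite{BGLZ}, the enumeration formula of Liebenau and Wormald \cite{LW}, and switchings. Gunby \cite{Gunby} developed this route to study irregular $H$ under $\bP^d$. Recently Basak and Karmakar \cite{BK2}, using switching estimates, obtained the rate $c^d(H,\delta)$ for injective copies of a regular $H$ whenever $np^{\Delta/2}\gg(\log n)^{1/(\verts(H)-2)}$.

Here we prove the theorem of \cite{BD}, restated as Theorem~\ref{thm:main}, without any of these results. The proof rests on three propositions, the first of which is deterministic.

Let $\cX_n$ be the set of weighted graphs, that is, symmetric $n\times n$ matrices with entries in $[0,1]$ and zero diagonal. For $J\in\cX_n$ put $\deg_J(i):=\sum_jJ(i,j)$, $\Delta(J):=\max_i\deg_J(i)$ and $\edges(J):=\frac12\sum_i\deg_J(i)$. The matrix $p+J$ is obtained by adding $p$ to every entry of $J$, the diagonal included. Call $J$ \emph{small} if $\edges(J)\le L^2M$. Set $\eta:=L^{-2\edges(H)-6}$ and define
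\begin{equation}\label{eq:heavy}
w_i:=1+\frac{\deg_J(i)}{np^\Delta},
\qquad
\Gamma(J):=\big\{\{i,j\}:\ i\ne j,\ w_iw_j\ge\eta p^{-\Delta}\big\}.
\end{equation}
The pairs in $\Gamma(J)$ are \emph{heavy} and all others are \emph{light}. Let $J^\circ$ equal $J$ on heavy pairs and zero elsewhere. If planting $J$ raises the count by a factor close to $1+\delta$, then $J^\circ$ alone must have nearly the optimal number of edges.

\begin{propo}\label{prop:det}
Fix $\delta,\kappa>0$ and assume that either
\begin{enumerate}
\item[(a)] $\kappa<c^d(H,\delta)$ and $D=np$, or
\item[(b)] $\kappa<c(H,\delta)$ and $D=n$.
\end{enumerate}
There is $\delta'\in(0,\delta)$ such that for all large $n$, every small $J\in\cX_n$ with $\Delta(J)\le D$ and $\edges(J^\circ)\le\kappa M$ satisfies $\hom(H,p+J)\le1+\delta'$.
\end{propo}

\begin{remark}
The use of Finner's inequality in this problem comes from \cite{LZ0,LZ}. The expansion over subgraphs and the adaptive choice of a degree threshold come from \cite{BGLZ}. Our three vertex classes correspond to the values of a half-integral fractional independent set, as in \cite[Section~5]{HMS}. That section also bounds the number of copies through an edge by the degrees of its ends, separately for regular $H$ and for certain bipartite subgraphs; see also \cite{BB,BK1,CHMS}. The added $1$ in \eqref{eq:heavy} lets one inequality serve every subgraph of every $H$. The eigenvalue argument for cycles is from \cite{BD}.
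\end{remark}

For a small graph $J$, the set $\Gamma(J)$ has only $Mp^{-o(1)}$ elements and depends only on the degree sequence of $J$. A union bound over degree sequences therefore replaces both the nets of \cite{CoD} and the extraction and counting of cores. We combine it with the moment argument of Janson, Oleszkiewicz and Ruci\'nski \cite{JOR}, restricted to a decreasing family of graphs as in \cite{HMS}.

\begin{propo}\label{prop:prob}
For every $\delta>0$,
\begin{align}
\limsup_{n\to\infty}a_{n,p}^{-1}\log\bP_p\big(\hom(H,G_n)\ge1+\delta,\ \Delta(G_n)\le np\big)&\le-c^d(H,\delta),\label{eq:prob-a}\\
\limsup_{n\to\infty}a_{n,p}^{-1}\log\bP_p\big(\hom(H,G_n)\ge1+\delta\big)&\le-c(H,\delta).\label{eq:prob-b}
\end{align}
\end{propo}

The next estimate is all that we need about random regular graphs. It takes the place of asymptotic enumeration and of the switching lemma in \cite{BD}. It comes from the known fact that balancing two degrees cannot decrease the number of graphs with a given degree sequence (see, e.g., \cite{Berger}), which we reprove.

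\begin{propo}\label{prop:plant}
Let $p=d/n$ with $nd$ even, and let $J$ be a graph on a set $S\subset[n]$ of size $s=O(d)$, possibly empty, with all degrees at most $d$. Then
\[
\bP_p\big(J\subseteq G_n,\ G_n\text{ is $d$-regular}\big)\ge p^{\edges(J)}\exp\big(-O(s^2+n\log n)\big).
\]
\end{propo}

Planting the cliques and hubs of \cite{LZ,BGLZ,BD} then yields the main result.

\begin{thm}\label{thm:main}
Fix $\delta>0$ and a connected graph $H$.
\begin{enumerate}
\item[(a)] Suppose that $H$ is not a tree. Replace it by its $2$-core, of maximal degree $\Delta\ge2$. If $p=d/n$ satisfies \eqref{eq:range}, then
\[
\lim_{n\to\infty}a_{n,p}^{-1}\,\UT^d(H,n,\delta)=c^d(H,\delta).
\]
\item[(b)] If $\Delta(H)=\Delta\ge2$ and $p=m/\binom n2$ satisfies \eqref{eq:range}, then
\[
\lim_{n\to\infty}a_{n,p}^{-1}\,\UT^{(m)}(H,n,\delta)=c(H,\delta).
\]
\end{enumerate}
\end{thm}

\begin{remark}
The $2$-core is obtained by repeatedly deleting leaves. For $d$-regular $G$ each deletion divides $\Hom(H,G)$ by $d=np$, so $\hom(H,G)$ is unchanged. The hypothesis in \cite{BD} includes $np^2\gg\log n$ for cycles. For other $H$ it reads $np^{k}\gg\log n$, where $k=\max_{uv\in E}(\deg_Hu+\deg_Hv)\ge\Delta+1$. Both imply $np^\Delta\to\infty$, so Theorem~\ref{thm:main} contains \cite[Theorem~1.5]{BD}.
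\end{remark}

The proof of Theorem~\ref{thm:main} does not pass through an entropic variational problem, but it also gives the solution of the one in \cite[Theorem~1.1]{BD}. Let $\cX_n^d$ consist of those $X\in\cX_n$ whose rows all sum to $d$, and put
\begin{gather*}
I_p(x):=x\log\frac xp+(1-x)\log\frac{1-x}{1-p},\qquad I_p(X):=\sum_{i\ne j}I_p(X(i,j)),\\
\Phi_n^d(H,t):=\tfrac12\inf\{I_p(X):\ X\in\cX_n^d,\ \hom(H,X)\ge t\}.
\end{gather*}

\begin{thm}\label{thm:var}
If $\delta>0$ and $p=d/n$ satisfies \eqref{eq:range}, then $a_{n,p}^{-1}\Phi_n^d(H,1+\delta)\to c^d(H,\delta)$.
\end{thm}

Section~\ref{sec:main} proves the three propositions and Theorem~\ref{thm:main}, and Section~\ref{sec:var} deduces Theorem~\ref{thm:var}. The further results of \cite{BD}, on block models and on joint tails, are not treated here.

\section{Random regular and uniform random graphs}\label{sec:main}

All estimates are for large $n$. Error terms may depend on $H$, on the fixed parameters and on the sequence $p(n)$, but not on $J$. Note that $\eta=p^{o(1)}$, and that
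\begin{equation}\label{eq:scales}
n\log n\ll a_{n,p}\ll n^2p .
\end{equation}
Indeed, $M\gg n$, and either $L\ge(\log n)/(2\Delta)$ or $M\ge n^{3/2}$. The second relation holds since $p^{\Delta-1}L\to0$. We quote two classical inequalities.

\smallskip
\noindent\emph{Finner's inequality} \cite[Theorem~2.1]{Finner}. Let $f_1,\dots,f_k$ be $[0,1]$-valued functions of finitely many independent random variables, each variable entering at most $\Delta$ of the functions. Then
\begin{equation}\label{eq:finner}
\bE\prod_{r=1}^kf_r\le\prod_{r=1}^k\big(\bE f_r^\Delta\big)^{1/\Delta}\le\prod_{r=1}^k(\bE f_r)^{1/\Delta}.
\end{equation}
This is H\"older's inequality, applied to one variable at a time.

\smallskip
\noindent\emph{Janson's inequality} (\cite{Janson}, \cite[Theorem~2.14]{JLR}), in its usual form for subgraph counts. Let $F$ be a fixed graph with at least one edge, and let $Z$ count the injective homomorphisms from $F$ to $G_n$. There is $b_F>0$ such that for all $\vep\in(0,1)$,
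\begin{equation}\label{eq:janson}
\bP_p\big(Z\le(1-\vep)\bE_pZ\big)\le\exp\Big(-b_F\,\vep^2\min_{F'\subseteq F,\ \edges(F')\ge1}n^{\verts(F')}p^{\edges(F')}\Big).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:det}}
Every small $J$ has $\sum_iw_i\le3L^2n$. By Markov's inequality, for $t>0$,
\begin{equation}\label{eq:markov}
\#\{i:w_i\ge t\}\le\frac{3L^2n}{t},
\qquad
\#\{(i,j):w_iw_j\ge tp^{-\Delta}\}\le\frac{9L^4M}{t}.
\end{equation}
Taking $t=\eta$ and using $L^4\eta\to0$, we get
\begin{equation}\label{eq:Gamma}
|\Gamma(J)|\le M/\eta^2\qquad\text{for every small }J .
\end{equation}
Now let $J$ be as in the proposition, and let $(\xi_u)_{u\in V}$ be independent and uniform on $[n]$. Expanding the product over $E$ gives
\[
\hom(H,p+J)=\sum_{F\subseteq E}t_F(J),
\qquad
t_F(J):=p^{-|F|}\,\bE\prod_{uv\in F}J(\xi_u,\xi_v).
\]

\noindent{\bf Step 1} (Light pairs are negligible).
Fix $uv\in F$ and condition on $(\xi_u,\xi_v)=(i,j)$, a light pair. Consider the other $|F|-1$ factors in $t_F(J)$. At most $\Delta-1$ of them come from edges at $u$, and each has conditional mean $\deg_J(i)/n\le p^\Delta w_i$. At most $\Delta-1$ come from edges at $v$, and each has conditional mean at most $p^\Delta w_j$. The rest have mean $2\edges(J)/n^2\le2L^2p^\Delta$. Since $w_i,w_j\ge1$, inequality \eqref{eq:finner} bounds the conditional mean of their product by
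\[
p^{|F|-1}(2L)^{\edges(H)}(w_iw_j)^{1-1/\Delta}\le p^{|F|-\Delta}(2L)^{\edges(H)}\eta^{1/2}.
\]
As $\bE J(\xi_u,\xi_v)\le2L^2p^\Delta$, the maps sending $uv$ to a light pair contribute $O(L^{\edges(H)+2}\eta^{1/2})=O(1/L)$ to $t_F(J)$. Summing over $uv$ and $F$,
\begin{equation}\label{eq:light}
\hom(H,p+J)\le\sum_{F\subseteq E}t_F(J^\circ)+o(1).
\end{equation}

\noindent{\bf Step 2} (Three classes of vertices).
Write $J^\circ(U,U'):=\sum_{i\in U,\,j\in U'}J^\circ(i,j)$, so that $J^\circ([n],[n])\le2\kappa M$. The sets $\{i:\eta^{-2k}<w_i\le\eta^{-2k-2}\}$, for integers $1\le k\le\sqrt L$, are disjoint. Hence one of them, say $W=\{i:T<w_i\le T/\eta^2\}$, has
\[
J^\circ([n],W)\le2\kappa M/\lfloor\sqrt L\rfloor=o(M).
\]
Here $\eta^{-2}\le T\le\exp(O(\sqrt L\log L))=p^{-o(1)}$. We can therefore partition $[n]$ into
\[
A:=\{i:w_i\le T\},\qquad B:=\{i:w_i\ge\eta p^{-\Delta}/T\},\qquad C:=[n]\setminus(A\cup B).
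\]
The set $B$ plays the role of a hub, and $C$ that of a clique. We claim that
\begin{equation}\label{eq:classes}
|B\cup C|=o(n),\qquad J^\circ(A,A\cup C)=0,\qquad J^\circ(B,B\cup C)=o(M).
\end{equation}
The first relation follows from \eqref{eq:markov} with $t=T$. The second holds because a heavy pair with one end in $A$ has its other end in $B$. For the third, pairs $(i,j)$ with $j\in W$ contribute $o(M)$. If $i\in B$ and $j\notin A\cup W$, then $w_iw_j\ge p^{-\Delta}/\eta$, and by \eqref{eq:markov} there are at most $9L^4\eta M=o(M)$ such pairs.

\smallskip
\noindent{\bf Step 3} (Counting).
Split $t_F(J^\circ)$ according to the labels $\sigma_u\in\{A,B,C\}$ of the classes containing the $\xi_u$. For given $F$ and $\sigma$, apply \eqref{eq:finner} to the functions $J^\circ(\xi_u,\xi_v)\ind\{\xi_u\in\sigma_u,\,\xi_v\in\sigma_v\}$ for $uv\in F$, together with $\ind\{\xi_u\in\sigma_u\}$ for each $u$ with $\deg_F(u)<\Delta$. This bounds the term $(F,\sigma)$ by
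\begin{equation}\label{eq:term}
\prod_{uv\in F}\Big(\frac{J^\circ(\sigma_u,\sigma_v)}{M}\Big)^{1/\Delta}
\prod_{u:\ \deg_F(u)<\Delta}\Big(\frac{|\sigma_u|}{n}\Big)^{1/\Delta}.
\end{equation}
All the factors are bounded. So by \eqref{eq:classes} the term is $o(1)$ unless
\begin{enumerate}
\item[(i)] the ends of each edge of $F$ are labelled $A,B$ or $C,C$, and
\item[(ii)] each vertex labelled $B$ or $C$ has degree $\Delta$ in $F$.
\end{enumerate}
Assume (i) and (ii). Let $K$ equal $J^\circ$ on $C\times C$ and zero elsewhere, and set $x:=J^\circ(A,B)/M$ and $y:=\edges(K)/M$. Then $x+y\le\kappa$.

If a vertex is labelled $C$, then all its edges in $H$ belong to $F$, so all its neighbours in $H$ are labelled $C$. Since $H$ is connected, every label is $C$, $F=E$, and $H$ is regular. This single term equals $\hom(H,K)$.

If no vertex is labelled $C$, then the vertices labelled $B$ form an independent set $I$ of $H^\star$, and $F$ consists of the $\Delta|I|$ edges meeting $I$. Thus $I$ determines the term, which by \eqref{eq:term} is at most $x^{|I|}$. Together with \eqref{eq:light}, this gives
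\begin{equation}\label{eq:count}
\hom(H,p+J)\le\sfP_{H^\star}(x)+\ind\{H\text{ regular}\}\hom(H,K)+o(1).
\end{equation}

\noindent{\bf Step 4} (Optimizing).
It remains to bound the main terms in \eqref{eq:count} by a constant smaller than $1+\delta$. For regular $H$, inequality \eqref{eq:finner} gives $\hom(H,K)\le(2y)^{\edges(H)/\Delta}=(2y)^{\verts(H)/2}$.

In case (b), the function $\sfP_{H^\star}(x)+\ind\{H\text{ regular}\}(2y)^{\verts(H)/2}$ is convex on the triangle $x,y\ge0$, $x+y\le\kappa$. It is below $1+\delta$ at all three corners, because $\kappa<c(H,\delta)$.

In case (a) we have $w_i\le1+p^{1-\Delta}<\eta p^{-\Delta}/T$ for all $i$, so $B=\emptyset$ and $\sfP_{H^\star}(x)=1$. This settles irregular $H$. It also settles regular $H$ with $\Delta\ge3$, for which $(2\kappa)^{\verts(H)/2}<\delta$.

Finally, let $H$ be a cycle of length $l$ in case (a). The rows of $K/(np)$ sum to at most $1$, so its eigenvalues $\lambda_i$ lie in $[-1,1]$. Also $\sum_i\lambda_i^2=M^{-1}\sum_{i,j}K(i,j)^2\le2\kappa$. The convex function $\sum_iz_i^{l/2}$ attains its maximum over $\{z\in[0,1]^n:\sum_iz_i\le2\kappa\}$ at an extreme point, where at most one coordinate is outside $\{0,1\}$. Taking $z_i=\lambda_i^2$, we get
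\[
\hom(H,K)=\sum_i\lambda_i^l\le\lfloor2\kappa\rfloor+\{2\kappa\}^{l/2}<\delta,
\]
since $t\mapsto\lfloor t\rfloor+\{t\}^{l/2}$ is strictly increasing and maps $2c^d(H,\delta)$ to $\delta$. \qed

\subsection{Proof of Proposition~\ref{prop:prob}}
Take $\kappa$, $D$ and $\delta'$ as in case (a) of Proposition~\ref{prop:det} for \eqref{eq:prob-a}, and as in case (b) for \eqref{eq:prob-b}. It suffices to show that
\begin{equation}\label{eq:goal}
\bP_p\big(\hom(H,G_n)\ge1+\delta,\ \Delta(G_n)\le D\big)\le\exp\big(-(\kappa-o(1))a_{n,p}\big).
\end{equation}
Call a graph $J$ on $[n]$ \emph{bad} if it is small and $\edges(J^\circ)>\kappa M$.

\smallskip
\noindent{\bf Step 1} (Bad subgraphs are rare).
There are at most $n^n$ degree sequences, and hence at most $n^n$ sets $\Gamma(J)$ with $J$ a small graph. If $G_n$ has a bad subgraph, then it has at least $r:=\lceil\kappa M\rceil$ edges in one of these sets. By \eqref{eq:Gamma} and \eqref{eq:scales}, this has probability at most
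\begin{equation}\label{eq:union}
n^n\binom{\lfloor M/\eta^2\rfloor}{r}p^r\le n^n\Big(\frac{3p}{\kappa\eta^2}\Big)^r=\exp\big(-(\kappa-o(1))a_{n,p}\big).
\end{equation}

\noindent{\bf Step 2} (Adding one homomorphism).
Let $\phi$ range over the homomorphisms from $H$ to the complete graph on $[n]$, and let $E_\phi$ be the image of $E$. We claim that, uniformly over graphs $J$ on $[n]$,
\begin{equation}\label{eq:one}
\sum_\phi p^{|E_\phi\setminus J|}\le(1+o(1))\Hom(H,p+J).
\end{equation}
Given $\phi$, choose $R\subseteq V$ which $\phi$ maps bijectively onto $\phi(V)$. The edges of the induced graph $H[R]$ have distinct images, so
\[
p^{|E_\phi\setminus J|}\le\prod_{uv\in E(H[R])}\big(p+J(\phi(u),\phi(v))\big).
\]
Thus the maps with $R=V$ contribute at most $\Hom(H,p+J)$. A map on $R$ has $O(1)$ extensions to $V$ with the same image, so each $R\ne V$ contributes $O(\Hom(H[R],p+J))$. All entries of $p+J$ are at least $p$, so restoring a deleted vertex of $H$ multiplies $\Hom(\,\cdot\,,p+J)$ by at least $np^\Delta$. Since $np^\Delta\to\infty$, this proves \eqref{eq:one}.

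\smallskip
\noindent{\bf Step 3} (A high moment).
Let $\cD$ be the family of graphs on $[n]$ with maximal degree at most $D$ and no bad subgraph. It is closed under deleting edges. Put $k:=\lfloor L^2M/\edges(H)\rfloor$, $Z_0:=1$ and
\[
Z_j:=\sum_{\phi_1,\dots,\phi_j}p^{|E_{\phi_1}\cup\dots\cup E_{\phi_j}|}\,\ind\{E_{\phi_1}\cup\dots\cup E_{\phi_j}\in\cD\}.
\]
Expanding the $k$-th power gives $\bE_p[\Hom(H,G_n)^k\,\ind\{G_n\in\cD\}]\le Z_k$.

Let $j<k$. In a non-zero term of $Z_{j+1}$, the graph $J=E_{\phi_1}\cup\dots\cup E_{\phi_j}$ is small and lies in $\cD$. In particular it is not bad, so Proposition~\ref{prop:det} applies to it. Summing over $\phi_{j+1}$ with \eqref{eq:one} gives
\[
Z_{j+1}\le(1+\delta'+o(1))\,n^{\verts(H)}p^{\edges(H)}Z_j,
\]
uniformly in $j$. By Markov's inequality,
\[
\bP_p\big(\hom(H,G_n)\ge1+\delta,\ G_n\in\cD\big)\le\Big(\frac{1+\delta'+o(1)}{1+\delta}\Big)^k=\exp\big(-\Omega(La_{n,p})\big).
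\]
Adding \eqref{eq:union} proves \eqref{eq:goal}. \qed

\subsection{Proof of Proposition~\ref{prop:plant}}\label{sec:plant}
Let $\cA$ be the family of graphs on $[n]$ which have $nd/2$ edges, induce $J$ on $S$, and have degree $d$ at every vertex of $S$. Its members all have the same probability under $\bP_p$.

\smallskip
\noindent{\bf Step 1} (At least a fraction $n^{-n}$ of $\cA$ is regular).
Let $g(\mathbf d)$ count the members of $\cA$ with degree sequence $\mathbf d$. Suppose that $d_i\ge d_j+2$ for some $i,j\notin S$, and obtain $\mathbf d'$ by replacing $(d_i,d_j)$ with $(d_i-1,d_j+1)$. We show that $g(\mathbf d')\ge g(\mathbf d)$.

Given a graph, let $Y$ be the set of vertices outside $\{i,j\}$ adjacent to exactly one of $i,j$. Call two graphs equivalent if they differ only in which of $i,j$ each vertex of $Y$ is joined to. Then $\cA$ is a union of equivalence classes. A class that realizes $\mathbf d$ does so exactly $\binom{|Y|}{k}$ times, where $2k-|Y|=d_i-d_j\ge2$. It realizes $\mathbf d'$ exactly $\binom{|Y|}{k-1}\ge\binom{|Y|}{k}$ times, as required.

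The degrees outside $S$ of a member of $\cA$ average to the integer $d$, so such a move is available unless they all equal $d$. Each move lowers $\sum_id_i^2$. Hence $g$ is largest at $(d,\dots,d)$, and there are at most $n^n$ degree sequences.

\smallskip
\noindent{\bf Step 2} (The probability of $\cA$).
Split the pairs not contained in $S$ into $s+1$ blocks: for each $i\in S$ the pairs joining $i$ to $[n]\setminus S$, and lastly the pairs inside $[n]\setminus S$. A graph inducing $J$ on $S$ lies in $\cA$ exactly when each block has a prescribed number $k$ of edges among its $N$ pairs. The values for the two kinds of block are
\[
\begin{array}{lll}
N=n-s,& k=d-\deg_J(i),& k-Np=ps-\deg_J(i)=O(s),\\[4pt]
N=\binom{n-s}{2},& k=\frac{nd}2-sd+\edges(J),& k-Np=\edges(J)+\frac p2(n-s-s^2)=O(s^2+d).
\end{array}
\]
Since $s^2+d=o(nd)$, the last block has $k/N\sim p$. In all blocks $0\le k\le N$.

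Let $X^\star\in\cX_n$ equal $J$ inside $S$ and $k/N$ on each block. The inequality $\log t\le t-1$ gives $NI_p(k/N)\le(k-Np)^2/(Np(1-p))$. As $I_p(1)=L$, $I_p(0)=O(p)$ and $s=O(d)$, we obtain
\begin{equation}\label{eq:entropy}
\tfrac12I_p(X^\star)\le\edges(J)L+O\Big(ps^2+\frac{s^3}{d}+\frac{(s^2+d)^2}{nd}\Big)=\edges(J)L+O(s^2+d).
\end{equation}
Since $k$ is a mode of $\mathrm{Bin}(N,k/N)$,
\begin{equation}\label{eq:bin}
\bP\big(\mathrm{Bin}(N,p)=k\big)=e^{-NI_p(k/N)}\,\bP\big(\mathrm{Bin}(N,k/N)=k\big)\ge\frac{e^{-NI_p(k/N)}}{N+1}.
\end{equation}
By independence, $\bP_p(\cA)\ge n^{-2(s+1)}\exp(-\frac12I_p(X^\star))$. With \eqref{eq:entropy} and Step~1, this proves the proposition. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:thm}
Let $\bP$ stand for $\bP^d$ in part (a) and for $\bP^{(m)}$ in part (b). In both parts $\bP$ is $\bP_p$ conditioned on an event of probability $e^{-o(a_{n,p})}$. For (a) this follows from Proposition~\ref{prop:plant} with $S=\emptyset$, and for (b) from \eqref{eq:bin} with $N=\binom n2$ and $k=m$, in view of \eqref{eq:scales}. Proposition~\ref{prop:prob} therefore gives the required lower bounds on $\UT^d$ and $\UT^{(m)}$. This completes part (a) for irregular $H$.

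For the upper bounds, fix $\gamma>\delta$ and $\vep>0$ with $(1-\vep)(1+\gamma)>1+\delta$. Given a set $S\subset[n]$ of size $s=o(n)$, let $\cT$ be the event that
\[
\Hom(F,G_n-S)\ge(1-\vep)\,n^{\verts(F)}p^{\edges(F)}\qquad\text{for every induced subgraph $F$ of $H$}.
\]
For edgeless $F$ this condition always holds. Every $F'\subseteq H$ with an edge has $n^{\verts(F')}p^{\edges(F')}\ge n^2p$: start from one edge and add the other vertices one by one, each contributing a factor of at least $np^\Delta\ge1$. So \eqref{eq:janson}, applied to $G_n-S$ with $\vep/2$, gives $\bP_p(\cT^c)\le e^{-\Omega(n^2p)}$. By \eqref{eq:scales}, also
\begin{equation}\label{eq:typical}
\bP(\cT^c)\le e^{-\Omega(n^2p)}.
\end{equation}
We now choose $S$ and a graph $J$ so that $\cT$ and $J\subseteq G_n$ together force $\hom(H,G_n)\ge1+\delta$.

\smallskip
\noindent{\bf Case 1} ($H$ regular; part (b), or part (a) with $\Delta\ge3$).
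Let $J$ be a clique on a set $S$ of size $s\sim\gamma^{1/\verts(H)}np^{\Delta/2}$. Then $\edges(J)\sim\frac12\gamma^{2/\verts(H)}M$ and $\hom(H,J)\to\gamma$, and $s=o(d)$ in part (a). Counting maps into $S$ and maps into its complement gives $\hom(H,G_n)\ge\gamma+1-\vep-o(1)\ge1+\delta$.

\smallskip
\noindent{\bf Case 2} ($H$ a cycle; part (a)).
Let $J$ be the disjoint union of $\lfloor\gamma\rfloor$ cliques on $d$ vertices and one clique on $\lfloor\{\gamma\}^{1/\verts(H)}d\rfloor$ vertices, with vertex set $S$. Then $s=O(d)$, $\edges(J)\sim c^d(H,\gamma)M$ and $\hom(H,J)\to\gamma$. We conclude as in Case~1.

\smallskip
\noindent{\bf Case 3} (Any $H$; part (b)).
Take $s\sim\theta(H,\gamma)np^\Delta$, and let $J$ consist of all edges between $S$ and its complement. Then $\edges(J)\sim\theta(H,\gamma)M$. For an independent set $I$ of $H^\star$, the graph $H-I$ has $\edges(H)-\Delta|I|$ edges, and there are $s^{|I|}\Hom(H-I,G_n-S)$ homomorphisms $\phi$ with $\phi^{-1}(S)=I$. Summing over $I$ gives
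\[
\hom(H,G_n)\ge(1-\vep)\,\sfP_{H^\star}\Big(\frac{s}{np^\Delta}\Big)\ge1+\delta .
\]

In every case $\bP(J\subseteq G_n)\ge p^{\edges(J)}e^{-o(a_{n,p})}$. In part (a) this follows from Proposition~\ref{prop:plant}, since $s^2=O(M)$. In part (b) we have $\edges(J)=O(M)=o(m)$, so
\[
\bP^{(m)}(J\subseteq G_n)=\prod_{i=0}^{\edges(J)-1}\frac{m-i}{\binom n2-i}\ge(p/2)^{\edges(J)}.
\]
The bound \eqref{eq:typical} is negligible in comparison, and hence
\[
-\log\bP\big(\hom(H,G_n)\ge1+\delta\big)\le\edges(J)L+o(a_{n,p}).
\]
For regular $H$ in part (b), use the better of Cases~1 and~3. The upper limits in the theorem are then at most $c^d(H,\gamma)$ and $c(H,\gamma)$, respectively. Both are continuous in $\gamma$, so letting $\gamma\downarrow\delta$ finishes the proof. \qed

\section{Weighted regular graphs}\label{sec:var}

\subsection{Proof of Theorem~\ref{thm:var}}
For the upper bound we may assume that $H$ is regular. Take $J$ from Case~1 or Case~2 of Section~\ref{sec:thm}, and the associated matrix $X^\star$ from Section~\ref{sec:plant}. Neither its definition nor \eqref{eq:entropy} needs $nd$ to be even. The rows of $X^\star$ indexed by $S$ sum to $d$. The other rows have a common sum and the total is $nd$, so $X^\star\in\cX_n^d$. Its entries on the last block are $(1+o(1))p$, so
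\[
\hom(H,X^\star)\ge\hom(H,J)+1-o(1)\ge1+\delta .
\]
Now \eqref{eq:entropy} gives $\Phi_n^d(H,1+\delta)\le(c^d(H,\gamma)+o(1))a_{n,p}$, and we let $\gamma\downarrow\delta$.

For the lower bound, fix $0<\kappa'<\kappa<c^d(H,\delta)$. Take $\delta'$ from Proposition~\ref{prop:det}(a), and $\vep>0$ with $(1+\vep)^{\edges(H)}(1+\delta')<1+\delta$. Suppose that $X\in\cX_n^d$ has $\frac12I_p(X)\le\kappa'a_{n,p}$, and set $J:=(X-(1+\vep)p)_+$ entrywise. Then $J\le X$, so $\Delta(J)\le np$. The function $I_p$ is convex and non-negative, and $I_p'(t)\ge\log(t/p)$ for $p<t<1$. For such $t$ it follows that
\[
I_p(x)\ge(x-t)_+\log(t/p),\qquad x\in[0,1].
\]
Summing over all pairs with $t=(1+\vep)p$ gives $\edges(J)=O(LM)$, so $J$ is small. Summing over $\Gamma(J)$ with $t=\eta^3$, and using \eqref{eq:Gamma}, gives
\[
\kappa'ML\ge\big(\edges(J^\circ)-\eta M\big)\log(\eta^3/p).
\]
Since $\log(\eta^3/p)\sim L$, we get $\edges(J^\circ)\le\kappa M$. As $X\le(1+\vep)(p+J)$ entrywise, Proposition~\ref{prop:det} yields $\hom(H,X)<1+\delta$. Thus $\Phi_n^d(H,1+\delta)\ge\kappa'a_{n,p}$ for all large $n$, and we let $\kappa'\uparrow c^d(H,\delta)$. \qed

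\begin{thebibliography}{99}

\bibitem{Augeri} F.~Augeri, Nonlinear large deviation bounds with applications to Wigner matrices and sparse Erd\H{o}s--R\'enyi graphs, \emph{Ann. Probab.} 48 (2020), 2404--2448.

\bibitem{BB} A.~Basak and R.~Basu, Upper tail large deviations of regular subgraph counts in Erd\H{o}s--R\'enyi graphs in the full localized regime, \emph{Comm. Pure Appl. Math.} 76 (2023), 3--72.

\bibitem{BK1} A.~Basak and S.~Karmakar, Upper tail bounds for irregular graphs, arXiv:2503.05311.

\bibitem{BK2} A.~Basak and S.~Karmakar, Upper tail large deviations of regular subgraph counts in sparse random regular graphs, arXiv:2610.31590.

\bibitem{Berger} A.~Berger, The connection between the number of realizations for degree sequences and majorization, arXiv:1212.5443.

\bibitem{BGLZ} B.~B.~Bhattacharya, S.~Ganguly, E.~Lubetzky and Y.~Zhao, Upper tails and independence polynomials in random graphs, \emph{Adv. Math.} 319 (2017), 313--347.

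\bibitem{BD} S.~Bhattacharya and A.~Dembo, Upper tail for homomorphism counts in constrained sparse random graphs, \emph{Random Structures Algorithms} 59 (2021); arXiv:1909.03045.

\bibitem{ChD} S.~Chatterjee and A.~Dembo, Nonlinear large deviations, \emph{Adv. Math.} 299 (2016), 396--450.

\bibitem{CV} S.~Chatterjee and S.~R.~S.~Varadhan, The large deviation principle for the Erd\H{o}s--R\'enyi random graph, \emph{European J. Combin.} 32 (2011), 1000--1017.

\bibitem{CHMS} A.~Cohen Antonir, M.~Harel, F.~Mousset and W.~Samotij, Upper tails for irregular graphs beyond the mean-field regime, arXiv:2606.14564.

\bibitem{CoD} N.~A.~Cook and A.~Dembo, Large deviations of subgraph counts for sparse Erd\H{o}s--R\'enyi graphs, \emph{Adv. Math.} 373 (2020), 107289.

\bibitem{CDP} N.~A.~Cook, A.~Dembo and H.~T.~Pham, Regularity method and large deviation principles for the Erd\H{o}s--R\'enyi hypergraph, \emph{Duke Math. J.} 173 (2024); arXiv:2102.09100.

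\bibitem{Eldan} R.~Eldan, Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations, \emph{Geom. Funct. Anal.} 28 (2018), 1548--1596.

\bibitem{Finner} H.~Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{Gunby} B.~Gunby, Upper tails of subgraph counts in sparse regular graphs, arXiv:2010.00658.

\bibitem{HMS} M.~Harel, F.~Mousset and W.~Samotij, Upper tails via high moments and entropic stability, \emph{Duke Math. J.} 171 (2022); arXiv:1904.08212.

\bibitem{Janson} S.~Janson, Poisson approximation for large deviations, \emph{Random Structures Algorithms} 1 (1990), 221--229.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{JOR} S.~Janson, K.~Oleszkiewicz and A.~Ruci\'nski, Upper tails for subgraph counts in random graphs, \emph{Israel J. Math.} 142 (2004), 61--92.

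\bibitem{LW} A.~Liebenau and N.~Wormald, Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph, \emph{J. Eur. Math. Soc.} 26 (2024), 1--40.

\bibitem{LZ0} E.~Lubetzky and Y.~Zhao, On replica symmetry of large deviations in random graphs, \emph{Random Structures Algorithms} 47 (2015), 109--146.

\bibitem{LZ} E.~Lubetzky and Y.~Zhao, On the variational problem for upper tails in sparse random graphs, \emph{Random Structures Algorithms} 50 (2017), 420--436.

\end{thebibliography}

\end{document}
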